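\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Di}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Co}{\mathbb C}
\newcommand{\M}{\mathfrak M}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Maximal Ideal Spaces of $H^\infty$ on Behrens Domains]{A Short Proof of Brudnyi's Theorem on Maximal Ideal Spaces of $H^\infty$ on Behrens Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brudnyi proved that if a plane domain satisfies the corona theorem and the maximal ideal space of its algebra $H^\infty$ has covering dimension $2$ and trivial second \v{C}ech cohomology group, then the last two properties survive the removal of a hyperbolically-rare sequence of closed disks. We give a short proof which does not need the corona hypothesis. Its main step is an explicit homomorphism of $H^\infty(\Di)$ onto $H^\infty(\Di\times\N)$. Beyond textbook material, it uses only the theorem of Su\'arez on the unit disk.
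\end{abstract}

\maketitle

\section{Formulation of the Main Results}

\subsection{}
For a commutative complex Banach algebra $A$ we write $\M(A)$ for its {\em maximal ideal space}, that is, its nonzero multiplicative linear functionals with the weak$^*$ topology. This Hausdorff space is locally compact, and compact when $A$ has a unit. We are concerned with the algebras $H^\infty(\Omega)$ of bounded holomorphic functions on $\Omega$, with the supremum norm $\|\cdot\|$. For the unit disk $\Di$ we abbreviate $H^\infty:=H^\infty(\Di)$. The {\em corona theorem} is said to hold for $\Omega$ if the point evaluations are dense in $\M(H^\infty(\Omega))$, as Carleson \cite{C} showed they are for $\Omega=\Di$.

The topology of $\M(A)$ controls the projective modules over $A$. In particular, a semisimple unital algebra $A$ is {\em projective free} (all its finitely generated projective modules are free) as soon as $\M(A)$ is connected, has covering dimension at most $2$, and has trivial \v{C}ech cohomology group $H^2(\M(A),\Z)$, see \cite[Cor.\,1.4]{BS1}, \cite[Thm.\,4.1]{BS2}. For the disk these invariants were computed by Su\'arez \cite{S}; another proof is in \cite{Br3}.

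\begin{ThA}[Su\'arez]
$\dim\M(H^\infty)=2$ and $H^2(\M(H^\infty),\Z)=0$.
\end{ThA}

Related results for other Riemann surfaces, starting with those of Tolokonnikov on the completion of matrices, are reviewed in \cite[Sect.\,1]{Br1} and \cite[Sect.\,6.4]{BS2}.

\subsection{}
The domains studied in this paper were introduced by Behrens \cite{Be}. Let $V\subset\Co$ be a domain. A finite or infinite sequence of closed disks $\Delta_n=\{|z-\alpha_n|\le r_n\}$ is {\em hyperbolically-rare} in $V$ if there are pairwise disjoint disks $D_n=\{|z-\alpha_n|\le\rho_n\}\subset V$ with
\begin{equation}\label{rare}
\varepsilon_n:=\frac{r_n}{\rho_n}<1\qquad\text{and}\qquad\sum_n\varepsilon_n<\infty .
\end{equation}
A domain of the form $U=V\setminus\bigcup_n\Delta_n$ is then called a {\em Behrens domain}.

\begin{Th}\label{main}
Let $U=V\setminus\bigcup_n\Delta_n$ be a Behrens domain. If
\[
\dim\M(H^\infty(V))=2\qquad\text{and}\qquad H^2(\M(H^\infty(V)),\Z)=0,
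\]
then $\dim\M(H^\infty(U))=2$ and $H^2(\M(H^\infty(U)),\Z)=0$.
\end{Th}

\begin{Cor}\label{free}
For such $V$ and $U$, both $H^\infty(V)$ and $H^\infty(U)$ are projective free.
\end{Cor}

These results are due to Brudnyi \cite[Thm.\,1.1, Cor.\,1.2]{Br1}, who assumed in addition that the corona theorem holds for $V$. His proof starts from the description of $\M(H^\infty(U))$ in \cite{Be} and requires an analog of Theorem~A for $H^\infty(\Di\times\N)$, an algebra studied further in \cite{Br2}. The dimension part of that analog is derived from Theorem~A by means of a universal covering and an extension theorem from \cite{S}. The cohomology part uses the Hopf classification theorem, the Novodvorskii--Taylor theory and the Beurling--Lax--Halmos theorem. Line bundles on $\M(H^\infty(U))$ are then trivialized in four successive stages.

We show instead, by a direct formula, that $H^\infty(\Di\times\N)$ is a quotient of $H^\infty$. Its maximal ideal space is therefore a closed subset of $\M(H^\infty)$ and inherits both the dimension bound and the vanishing of $H^2$. Further, we work with an exact sequence for which it is irrelevant how the pieces of $\M(H^\infty(U))$ are attached to each other. It suffices to embed each piece as a closed subset of a known space, and this can be done with Laurent series and the Schwarz lemma. So no bundles have to be glued, and neither the corona theorem nor the structure theorems of \cite{Be} are invoked. Theorem~A itself cannot be avoided, see Remark~\ref{necessary}.

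\section{The Algebra $H^\infty(\Di\times\N)$ as a Quotient of $H^\infty$}

We regard $B:=H^\infty(\Di\times\N)$ as the algebra of sequences $g=(g_n)$ in $H^\infty$ with $\|g\|:=\sup_n\|g_n\|<\infty$.

\begin{Th}\label{quotient}
There is a unital homomorphism $Q$ of $H^\infty$ onto $B$. Consequently, $\M(B)$ is homeomorphic to a closed subset of $\M(H^\infty)$.
\end{Th}

Each coordinate of $Q$ is a limit of compositions with automorphisms of the disk. This is the device by which Schark \cite{Sc} placed a copy of $\M(H^\infty)$ in one of its own fibers, see also \cite[Ch.\,10]{H}. What we need is that countably many such limits can be prescribed at once. (The linear counterpart, that $H^\infty$ and $B$ are isomorphic Banach spaces, is due to Wojtaszczyk, see \cite[III.E]{W}.)

\begin{proof}
In both algebras we replace $\Di$ by the half-plane $\Pi:=\{{\rm Re}\,z>0\}$. Split $\N$ into infinite sets $J_1,J_2,\dots$, choose a free ultrafilter $\omega_n$ on each $J_n$, and put
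\begin{equation}\label{Q}
(Qf)_n(z):=\lim_{j\to\omega_n}f(t_jz),\qquad t_j:=(2j+1)!,\quad z\in\Pi .
\end{equation}
The limits are holomorphic by Montel's theorem, so $Q$ is a unital homomorphism into $B$.

To prove surjectivity, observe that for $z\in\Pi$
\begin{equation}\label{kernel}
\int_0^\infty\frac{z\,ds}{(z+s)^2}=1,\qquad
\int_0^\infty\frac{|z|\,ds}{|z+s|^2}\le\int_0^\infty\frac{|z|\,ds}{|z|^2+s^2}=\frac\pi2 .
\end{equation}
The intervals $I_j:=[(2j)!,(2j+2)!)$ are disjoint. Given $g\in B$, define
\[
f(z):=\sum_{n}\sum_{j\in J_n}g_n(z/t_j)\int_{I_j}\frac{z\,ds}{(z+s)^2}.
\]
By \eqref{kernel} the moduli of the terms have sum at most $\frac\pi2\|g\|$, so $f\in H^\infty(\Pi)$. Fix $n$ and $z$, and let $j\in J_n$. Substituting $t_js$ for $s$ in all the integrals defining $f(t_jz)$ and using the first formula in \eqref{kernel}, we get
\[
|f(t_jz)-g_n(z)|\le2\|g\|\int_{(0,\infty)\setminus t_j^{-1}I_j}\frac{|z|\,ds}{|z+s|^2}.
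\]
The right-hand side tends to $0$ as $j\to\infty$, because $t_j^{-1}I_j=\bigl[\frac1{2j+1},2j+2\bigr)$. Thus $Qf=g$.

It follows that $\psi\mapsto\psi\circ Q$ is a continuous injection of the compact space $\M(B)$ into $\M(H^\infty)$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{free}}

\subsection{Auxiliary Results}
All cohomology below is \v{C}ech cohomology with integer coefficients. For a locally compact Hausdorff space $E$, the compactly supported group $H^q_c(E)$ is the reduced cohomology group of the one-point compactification of $E$; it equals $H^q(E)$ for compact $E$. We recall three standard facts, see \cite[Ch.\,6]{Sp} for the first two and \cite[Thm.\,9-11]{N} for the third.
\begin{itemize}
\item[(T1)] For closed $F\subset E$ there is an exact sequence, natural with respect to proper maps,
\[
H^1_c(F)\to H^2_c(E\setminus F)\to H^2_c(E)\to H^2_c(F)\to H^3_c(E\setminus F).
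\]
\item[(T2)] If $K$ is compact, then $H^q(K)=0$ for $q>\dim K$.
\item[(T3)] Let $F$ be closed in a compact space $K$. If $F$ and all compact subsets of $K\setminus F$ have dimension at most $2$, then $\dim K\le2$.
\end{itemize}

Let $\mathscr P$ be the class of locally compact Hausdorff spaces $E$ such that $H^2_c(E)=0$ and all compact subsets of $E$ have dimension at most $2$. It is closed under topological disjoint unions, since $H_c^2$ turns these into direct sums and a compact set meets only finitely many summands.

\begin{Lm}\label{top}
Let $F$ be a closed subset of a locally compact Hausdorff space $E$.
\begin{itemize}
\item[(a)] If $E\in\mathscr P$, then $F\in\mathscr P$.
\item[(b)] If $F\in\mathscr P$ and $E\setminus F\in\mathscr P$, then $E\in\mathscr P$.
\item[(c)] If $E\in\mathscr P$ and $F$ is compact of dimension $0$, then $E\setminus F\in\mathscr P$.
\end{itemize}
\end{Lm}

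\begin{proof}
The condition on dimension is clear in (a) and (c), and follows from (T3) in (b). The condition on $H^2_c$ follows from (T1). Here in (c) we have $H^1_c(F)=0$ by (T2). In (a) we have $H^3_c(E\setminus F)=0$ by (T2), since the one-point compactification of $E\setminus F$ has dimension at most $2$ by (T3).
\end{proof}

Fact (T3) and the compact case of (a) are also used in \cite{Br1}.

\begin{Lm}\label{ideal}
Let $B_0:=\{g\in B:\ g_n(0)=0\text{ for all }n\}$. Then $\M(B_0)\in\mathscr P$.
\end{Lm}

\begin{proof}
Theorem A, Theorem \ref{quotient} and Lemma \ref{top}(a) give $\M(B)\in\mathscr P$. As for any closed ideal, restriction identifies $\M(B)\setminus\M(B/B_0)$ with $\M(B_0)$. The space $\M(B/B_0)=\M(\ell^\infty)=\beta\N$ has dimension $0$, so Lemma \ref{top}(c) applies.
\end{proof}

\subsection{Decomposition of $\M(H^\infty(U))$}
Let $U$ and $V$ be as in Theorem \ref{main}, with at least one disk removed. Splitting a function into principal parts and using these to compare $H^\infty(U)$ with $B$ are ideas of Behrens \cite{Be}; see also Zalcman \cite{Z}. We prove in full the little that is needed.

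Closures and boundaries are taken in the Riemann sphere, and $\mathring D_n$ is the interior of $D_n$. Sums run over those $n$ for which $\Delta_n$ is present, so finite sequences need no separate treatment.

The M\"obius map $w_n(z):=r_n/(z-\alpha_n)$ takes the complement of $\Delta_n$ onto $\Di$. For $g\in B_0$ the Schwarz lemma gives $|g_n\circ w_n|\le\|g\|\,|w_n|$, and so
\begin{equation}\label{small}
|g_n\circ w_n|\le\varepsilon_n\|g\|\quad\text{outside }\mathring D_n .
\end{equation}
Put
\[
T_Ng:=\sum_{n\ge N}g_n\circ w_n,\qquad\delta_N:=\sum_{n\ge N}\varepsilon_n .
\]
A point lies in at most one $D_n$, so the series converges boundedly on $U$ and $T_Ng\in H^\infty(U)$. Also $\delta_N\to0$ by \eqref{rare}. For $h\in H^\infty(V)$ we write $h*g:=(h(\alpha_n)g_n)\in B_0$, with zeros at the absent indices.

\begin{Lm}\label{laurent}
{\rm (a)} Every $f\in H^\infty(U)$ has the form $f=h+T_1g$ with $h\in H^\infty(V)$ and $g\in B_0$, where $f-g_n\circ w_n$ extends holomorphically across $\Delta_n$ for each $n$.

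{\rm (b)} For $g,g'\in B_0$ and $h\in H^\infty(V)$, as $N\to\infty$,
\[
\|T_N(gg')-T_Ng\cdot T_Ng'\|\to0\qquad\text{and}\qquad\|T_N(h*g)-h\cdot T_Ng\|\to0 .
\]
\end{Lm}

\begin{proof}
(a) The Laurent expansion in $\mathring D_n\setminus\Delta_n$ reads $f=g_n\circ w_n+f_n$, where $g_n$ is holomorphic in $\Di$, $g_n(0)=0$, and $f_n=\sum_{k\ge0}c_k(z-\alpha_n)^k$ with $|c_k|\le\|f\|\rho_n^{-k}$. Thus $|f_n|\le\|f\|/(1-\varepsilon_n)$ on $\partial\Delta_n$, and the maximum principle gives $\|g_n\|\le2\|f\|/(1-\varepsilon_n)$. Since $\sup_n\varepsilon_n<1$, these functions form an element $g\in B_0$. On $\mathring D_n\setminus\Delta_n$ the function $h:=f-T_1g$ equals $f_n-\sum_{m\ne n}g_m\circ w_m$, which is holomorphic in $\mathring D_n$ by \eqref{small}. So $h$ extends to $V$, and it stays bounded by the maximum principle.

(b) Let $S_Ng$ be the function on $U$ equal to $g_n\circ w_n$ on $D_n\setminus\Delta_n$ for $n\ge N$, and to $0$ elsewhere. Then $S_N(gg')=S_Ng\cdot S_Ng'$ and $|S_Ng|\le\|g\|$, while $|T_Ng-S_Ng|\le\delta_N\|g\|$ by \eqref{small}. This yields the first limit. Next, $(h-h(\alpha_n))w_n$ is holomorphic in $V$ and bounded by $2\varepsilon_n\|h\|$ outside $\mathring D_n$, hence on all of $V$. Therefore the second norm is at most $2\delta_N\|h\|\,\|g\|$.
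\end{proof}

Set $X:=\M(H^\infty(U))$. We use the usual projection $\lambda:X\to\overline U$, cf.\ \cite{G}. Since the spectrum of $w_1$ in $H^\infty(U)$ is $w_1(\overline U)$, this continuous map can be defined by $w_1(\lambda(\varphi))=\varphi(w_1)$. If $f\in H^\infty(U)$ extends holomorphically to a neighbourhood of $a:=\lambda(\varphi)$, then $f-f(a)$ is divisible by $w_1-w_1(a)$ in $H^\infty(U)$, whence
\begin{equation}\label{local}
\varphi(f)=f(\lambda(\varphi)).
\end{equation}
In particular, $\lambda^{-1}(U)$ consists of the point evaluations, and $\lambda$ identifies it homeomorphically with $U$. Thus
\[
X=U\sqcup X_\infty\sqcup\bigsqcup_nX_n,\qquad X_\infty:=\lambda^{-1}(\partial V),\quad X_n:=\lambda^{-1}(\partial\Delta_n).
\]
The sets $X_\infty$ and $X_n$ are compact, and $X_n=\lambda^{-1}(\mathring D_n)\setminus U$ is open in $X\setminus U$.

\begin{Prop}\label{pieces}
There is a closed set $Y\subset X_\infty$ such that, up to homeomorphism,
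\begin{itemize}
\item[(1)] $Y$ is a closed subset of $\M(H^\infty(V))$;
\item[(2)] $X_\infty\setminus Y$ is a closed subset of $\M(B_0)$;
\item[(3)] each $X_n$ is a closed subset of $\M(H^\infty)$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $R:X\to\M(H^\infty(V))$ be the restriction map. We first check that $R\varphi$ determines $\varphi(w_1)$, and hence $\lambda(\varphi)$. As $\M(H^\infty(V))$ is not a point, $H^\infty(V)$ contains a nonconstant function vanishing at $\alpha_1$. Multiplying it by a constant and a power of $w_1$, we obtain $u\in H^\infty(V)$ such that $v:=uw_1\in H^\infty(V)$ and $v(\alpha_1)=1$. Then $(1-v)w_1\in H^\infty(V)$ too. If $\varphi(u)\ne0$, we have $\varphi(w_1)=\varphi(v)/\varphi(u)$. Otherwise $\varphi(v)=0$ and $\varphi(w_1)=\varphi((1-v)w_1)$. This proves the claim.

Now let $\varphi\in X_\infty$. The point $\lambda(\varphi)$ lies in no $D_n$. By \eqref{local} and \eqref{small}, for each $g\in B_0$ the limit
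\begin{equation}\label{Psi}
(\Psi\varphi)(g):=\lim_{N\to\infty}\varphi(T_Ng)=\varphi(T_1g)-\sum_n(g_n\circ w_n)(\lambda(\varphi))
\end{equation}
exists uniformly in $\varphi\in X_\infty$. By Lemma \ref{laurent}(b), the linear functional $\Psi\varphi$ is multiplicative and satisfies
\begin{equation}\label{module}
(\Psi\varphi)(h*g)=\varphi(h)\,(\Psi\varphi)(g),\qquad h\in H^\infty(V).
\end{equation}
So $\Psi:X_\infty\to\M(B_0)\cup\{0\}$ is a weak$^*$ continuous map. The pair $(R\varphi,\Psi\varphi)$ determines $\lambda(\varphi)$, then all values $\varphi(T_1g)$ by \eqref{Psi}, and finally $\varphi$ itself by Lemma \ref{laurent}(a). We put $Y:=\Psi^{-1}(0)$.

(1) By what was just shown, $R$ is injective on the compact set $Y$.

(2) If $\Psi\varphi\ne0$, then $\Psi\varphi$ determines $R\varphi$ by \eqref{module}. Hence $\Psi:X_\infty\setminus Y\to\M(B_0)$ is injective. It is proper, because the preimage of a compact set is closed in $X_\infty$. Therefore it is a homeomorphism onto a closed set.

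(3) Send $\varphi\in X_n$ to the functional $k\mapsto\varphi(k\circ w_n)$ on $H^\infty$. This functional determines $\varphi(w_n)=w_n(\lambda(\varphi))$, and so $\lambda(\varphi)$. It then determines $\varphi$, since for $f$ and $g$ as in Lemma~\ref{laurent}(a), formula \eqref{local} gives
\[
\varphi(f)=\varphi(g_n\circ w_n)+(f-g_n\circ w_n)(\lambda(\varphi)).
\]
We thus have a continuous injection of the compact set $X_n$ into $\M(H^\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The spaces $\M(H^\infty(V))$, $\M(B_0)$ and $\M(H^\infty)$ belong to $\mathscr P$ by the hypothesis, Lemma \ref{ideal} and Theorem A, respectively. By Proposition \ref{pieces} and Lemma \ref{top}(a), so do $Y$, $X_\infty\setminus Y$ and every $X_n$, and with the latter their topological disjoint union $(X\setminus U)\setminus X_\infty$. Applying Lemma \ref{top}(b) twice, we get $X_\infty\in\mathscr P$ and then $X\setminus U\in\mathscr P$.

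It remains to add the open plane set $U$. By (T3), $\dim X\le2$, and equality holds because $X$ contains a closed disk. Since $H^2(X\setminus U)=0$, the map $H^2_c(U)\to H^2(X)$ in (T1) is onto. By naturality, it factors as
\[
H^2_c(U)\longrightarrow H^2(\overline U)\stackrel{\lambda^*}{\longrightarrow}H^2(X).
\]
But $w_1$ embeds $\overline U$ in $\overline\Di\in\mathscr P$, so $H^2(\overline U)=0$ by Lemma \ref{top}(a). Hence $H^2(X)=0$.\qed

\begin{Rem}\label{necessary}
The conclusion of Theorem \ref{main} for any one domain $U\ne V$ implies Theorem~A. Indeed, identify the complement of $\Delta_1$ with $\Pi$ by a M\"obius map. Then $U$ contains all points of $\Pi$ of large modulus, so $f\mapsto(Qf)_1$ in \eqref{Q} is defined on all of $H^\infty(U)$ and maps it onto $H^\infty(\Pi)$. Thus $\M(H^\infty)$ embeds in $X$, and Lemma \ref{top}(a) applies.
\end{Rem}

\subsection{Proof of Corollary \ref{free}}
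Since $U$ and $V$ are connected, the two algebras have no idempotents other than $0$ and $1$. Their maximal ideal spaces are therefore connected, by the Shilov idempotent theorem. Theorem \ref{main} and the criterion recalled in Section~1.1 complete the proof.\qed

\end{document}
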